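# SHARP INDIRECT *ALLEE* THRESHOLD, GLOBAL COEXISTENCE AND INFINITELY MANY ATTRACTORS IN A LOGISTIC PREDATOR-PREY MAP

Claude

*Autonomous unpublished manuscript*

## Abstract

The cubic predator-prey map of López-Ruiz and Fournier-Prunaret is studied analytically. Earlier simulations found at most two simultaneous attractors when both species share one reproduction rate $\lambda$. With unequal rates, we prove that infinitely many attracting cycles can coexist with each other and with a chaotic set, both species being present in all of them. The same holds for a general class of maps with logistic prey. We also obtain the exact threshold below which the predator always dies out, even when the prey is chaotic. For equal rates, the limit of every interior orbit is determined in the whole range $0<\lambda\le1$ where the unit square is invariant. In particular, the coexistence equilibrium is globally stable for $7/16<\lambda\le1$. The globally stable map at $\lambda=1$ is nevertheless a limit of maps with infinitely many attractors. No proof uses a computer.

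# 1. PREDATOR-PREY MAPS: ONE FINAL STATE VS. MANY

Two ecosystems governed by the same laws need not have the same fate. If several attractors exist, the initial populations decide which one is reached. Counting the attractors of a model is therefore a basic problem, and simulation cannot settle it, since small basins escape any finite grid.

A pair of logistic equations coupled through their growth rates was introduced in [López-Ruiz & Fournier-Prunaret, 2004] to describe predation. For equal reproduction rates, linear analysis and simulation showed extinction, a minimal prey level needed by the predator (the *indirect Allee effect*), steady coexistence, and a window with two attractors, one of which can be chaotic. Lyapunov exponents and other numerical indicators were later computed in [Saha & Sahni, 2012]. We know of no proof of global stability, multistability or two-species chaos for this map.

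For other planar models, global stability has been obtained with Lyapunov functions [Baigent & Hou, 2017] or with computer assistance [Bartha *et al.*, 2013]. At the opposite extreme, infinitely many attracting cycles arise when a dissipative homoclinic tangency is unfolded [Newhouse, 1979; Palis & Takens, 1993]. Connections between saddles and sources are used to the same end in [Berger *et al.*, 2021]. These theories require either a verified tangency or perturbations that leave the given model.

In this paper we use instead the predator-free axis. It carries some cycles that the predator can invade and others that it cannot, as in the theory of transverse instability [Ashwin *et al.*, 1996]. By balancing the two kinds, we create attracting cycles using only the two parameters of the model.

# 2. THE PREDATOR-PREY MODEL AND ITS REGIMES

## 2.1 The Prey in Isolation

Let $f(y)=ry(1-y)$, with critical point $c=1/2$ and fixed point $q=1-1/r$. We call $r\in(1+\sqrt5,4]$ *mixing* if every nondegenerate subinterval of the *core* $[f^2(c),f(c)]$ is eventually mapped onto the core. The value $r=4$ is mixing, and the mixing values have positive Lebesgue measure [Jakobson, 1981; Young, 1992].

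Two standard facts will be used. At a mixing value, all cycles are repelling [de Melo & van Strien, 1993]. Every mixing value is a limit of values for which $c$ is periodic, as a consequence of the density of hyperbolicity [Graczyk & Świątek, 1997; Lyubich, 1997].

## 2.2 The Coupled System

The predator $x$ and the prey $y$ evolve under the map $T$ given by

$$x'=\lambda_x(1+3y)\,x(1-x),\qquad y'=\lambda_y(4-3x)\,y(1-y).\tag{1}$$

We write $\alpha=\lambda_x$ and $r=4\lambda_y$, so that $T$ reduces to $f$ on the axis $x=0$. The open square $\Omega=(0,1)^2$ is mapped into itself exactly when $\lambda_x,\lambda_y\in(0,1]$, which we assume. The results are the following.

**Theorem 1.** *If $\alpha(4-3/r)\le1$, then $x_t\to0$ for every orbit in $\Omega$. Otherwise $T$ has a fixed point in $\Omega$.*

**Theorem 2.** *Let $\lambda_x=\lambda_y=\lambda$. Every orbit in $\Omega$ converges to:*

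(i) *$p_0=(0,0)$, if $0<\lambda\le1/4$;*

(ii) *$p_2=(0,q)$, if $1/4<\lambda\le7/16$;*

(iii) *the unique fixed point $p_4\in\Omega$, which is asymptotically stable, if $7/16<\lambda\le1$.*

**Theorem 3.** *Let $r_0$ be mixing and let*
$$\frac{r_0}{4r_0-3}\le\alpha_0\le\frac{r_0}{2r_0+3}.$$
*For $r_0=4$, any $\alpha_0\in[4/13,1]$ is allowed. Every neighbourhood of $(\alpha_0,r_0)$ contains uncountably many parameters for which $T$ has, inside $\Omega$, infinitely many attracting cycles and a compact invariant set of positive topological entropy.*

By Theorem 1, the lower bound on $\alpha_0$ is optimal. For $r_0=4$, the upper bound is the largest admissible value.

# 3. ATTRACTORS: FROM ONE TO INFINITELY MANY

The table collects the conclusions. The attractors are constructed in this section, and the statements about basins are proved in Section 4.

| PARAMETERS | NUMBER OF ATTRACTORS | ATTRACTORS |
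|---|---|---|
| $0<\lambda\le1/4$ | 1 | $p_0$, attracting all of $\Omega$ |
| $1/4<\lambda\le7/16$ | 1 | $p_2$, attracting all of $\Omega$ |
| $7/16<\lambda\le1$ | 1 | $p_4$, attracting all of $\Omega$ |
| those given by Theorem 3 | infinite | cycles with both species present |

## 3.1 The Coexistence Fixed Point

A point $(x^*,y^*)=(1-a,1-b)\in\Omega$ is fixed when
$$\lambda_x(4-3b)a=1,\qquad \lambda_y(1+3a)b=1.$$
Suppose that $\alpha(4-3/r)>1$, and solve the second equation for $b$. At $a=1$ we have $b<1$, and the left side of the first equation exceeds 1. It is below 1 once $a$ has decreased to the point where $b=1$. This proves the last assertion of Theorem 1.

For equal rates the solution is
$$\frac1a=2+A,\qquad \frac1b=2+D,\qquad D=\frac A4,\qquad \lambda=\frac{(2+A)(8+A)}{4(5+A)},\tag{2}$$
with $A>-1$. Here $\lambda$ increases with $A$. The values $\lambda=7/16,\ 4/5,\ 1$ correspond to $A=-1,\ 0,\ \sqrt{13}-3$.

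The Jacobian matrix at $p_4$ has trace $-A-D$ and determinant $AD+\Pi$, where
$$\Pi=\frac{9(1+A)(4+A)}{4(5+A)^2}.$$
For $|A|<1$ we have $0<\Pi<3/4$. Hence $0<\det<1$ and $1\mp\operatorname{tr}+\det=(1\pm A)(1\pm D)+\Pi>0$, so $p_4$ is asymptotically stable.

## 3.2 Infinitely Many Cycles and Chaotic Oscillations

We treat the more general family
$$x'=\alpha x\,G(x,y),\qquad y'=f(y)-xH(r,x,y).\tag{3}$$
The functions $G$ and $H$ are real analytic in all their arguments near $\{x=0,\ 0<y<1\}$. We assume that $H(r,0,c)\ne0$, that $G(0,y)>0$, and that $\varphi(y)=\ln G(0,y)$ satisfies $\varphi'>0\ge\varphi''$.

Model (1) has $G=(1-x)(1+3y)$ and $H=3f/4$. The classical map of [Maynard Smith, 1968] has $G=H=y$. The *invasion rate* $\chi(O)$ of a cycle $O$ of $f$ is the mean of $\ln\alpha+\varphi$ over $O$.

**Theorem 4.** *Let $r_0$ be mixing. Suppose that at $(\alpha_0,r_0)$ some cycle $O\ne\{0\}$ in the core satisfies $\chi(O)<0<\chi(q)$. Then every neighbourhood of $(\alpha_0,r_0)$ contains uncountably many parameters, with $r<4$, for which (3) has in $\{x>0\}$ infinitely many attracting cycles and a compact invariant set of positive entropy. These sets can be taken arbitrarily close to the axis $x=0$.*

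Theorem 3 follows from this. In model (1), $\chi(q)=\ln[\alpha(4-3/r)]$, while the cycle of period two has $\chi=\ln[\alpha(2+3/r)]$. For $r=4$, the points of the cycle $\sin^2(2^j\pi/(2^p-1))$, $0\le j<p$, have bounded sum, so its invasion rate tends to $\ln\alpha$ as $p\to\infty$. The end points of the ranges for $\alpha_0$ are obtained by closure.

In the proof of Theorem 4, the use of rescaling and of Baire's theorem is modelled on the theory of tangencies [Palis & Takens, 1993].

### *3.2.1 Persistent Inverse Branches*

Call a preimage *regular* if the corresponding iterate of $f$ has nonzero derivative there. At $r_0$, every interior point $w$ of the core has regular preimages in every subinterval of the core. Indeed, some $f^j-w$ changes sign on that subinterval, and all critical points of $f^j$ are extrema.

Fix $o\in O$ in the interior of the core, and an even multiple $p$ of its period. We use four objects:

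- The increasing, contracting inverse branch $\omega$ of $f^p$ that fixes $o$, defined on an interval $V\ni o$.
- Two inverse branches $h_\pm$ of iterates of $f$, defined near $q$, which send $q$ into $V$ on opposite sides of $o$.
- The decreasing inverse branch $g$ of $f$. It maps $[c,g(c)]$ into itself and has no 2-cycle, because the 2-cycle of $f$ has a point to the left of $c$. Thus $g^l\to q$ exponentially on a neighbourhood of $c$.
- A closed interval $I$ in that neighbourhood, centred at $c$, whose end points are regular preimages of $o$.

These objects, and the inequalities $\chi(O)<0<\chi(q)$, persist in a small open parameter rectangle around $(\alpha_0,r_0)$. Let $\mathcal M$ be the set of parameters in the rectangle, with $r<4$, for which the orbit of $c$ lands on $O$.

The set $\mathcal M$ is not empty. To see this, take $r'<4$ near $r_0$ with $f^j(c)=c$. Suppose that $c$ never lands on $O$ as $r$ goes from $r_0$ to $r'$. Then all preimages of $o$ stay regular, move continuously, and never meet $c$ or $f^j(c)$. One of them separates these two points at $r_0$. This is impossible, since the two points coincide at $r'$.

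### *3.2.2 Long Returns of the Critical Point*

Put
$$c_j=f^j(c),\quad L_j=(f^{j-1})'(c_1),\quad P_j=\prod_{i=0}^{j-1}\alpha G(0,c_i),\quad S_j=\sum_{i=0}^{j-1}\frac{P_iH(r,0,c_i)}{L_{i+1}}.$$
Fix $(\alpha_1,r_1)\in\mathcal M$, with $c_m=o$, and let $S=\lim S_j$ at this parameter. As a function of $\alpha$, $S$ is a convergent power series with nonzero constant term. After an arbitrarily small change of $\alpha_1$, we may assume that $S\ne0$.

The analytic function $c_m-o$ of $r$ is not identically zero, since $c_{m+p}$ and $c_m$ are polynomials of different degrees. It therefore has a constant sign just to the right of $r_1$. Let $h$ be the branch $h_\pm$ on the corresponding side of $o$.

For large $k$, choose $l$ so that $pk\chi(O)+l\chi(q)$, evaluated at $(\alpha_1,r_1)$, stays bounded. The interval $\omega^khg^l(I)$ tends to $o$ from the chosen side. Hence there are intervals $J_k\subset(r_1,4)$, tending to $r_1$, such that $c_m$ crosses $\omega^khg^l(I)$ from end to end as $r$ crosses $J_k$.

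Pulling back along $c_1,\dots,c_m$ gives an inverse branch $\Phi$ on $I$ of an iterate $f^{n-1}$, with $c_1\in\Phi(I)$. The intermediate intervals stay away from $c$, and all but boundedly many of them are close to $O$ or to $q$. Thus $\Phi$ has bounded distortion, and
$$|L_j/L_i|\ge C^{-1}\theta^{\,j-i}\qquad(1\le i\le j\le n).\tag{4}$$
Here and below, $C$ and $\theta>1$ do not depend on $k$.

Write $L=L_n$. Since $g$ is decreasing, we can choose the parity of $l$ so that $LS>0$.

**Lemma 1.** *There are $r_k\in J_k$ for which $c$ lands on $O$, and for which the numbers $\mu_k=L(c_n-c)$ are bounded and satisfy $\mu_kS\ge0$.*

*Proof.* Let $Y_i=L(c_{in}-c)$. Whenever $c_{in+1}\in\Phi(I)$, bounded distortion gives $|Y_{i+1}-Y_1|\ge Y_i^2/C$. Since $c_n$ crosses $I$, there is a subinterval of $J_k$ over which $Y_1$ runs from $0$ to $3C\operatorname{sign}S$, staying between these values.

Suppose that $c$ never lands on $O$ in this subinterval. Then $c_{in+1}$ is never an end point of $\Phi(I)$. It lies in $\Phi(I)$ when $Y_1=0$, and so it does throughout, for every $i$. But when $|Y_1|=3C$, induction gives $|Y_{i+1}|\ge2|Y_i|$ for all $i$. This contradicts $|Y_i|\le|L|$. ∎

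Take $r=r_k$, and pass to a subsequence along which $\mu_k\to\mu$. At $r_1$, define
$$\kappa=\sum_{i\ge1}\frac{\varphi'(g^ic)}{(f^i)'(g^ic)},\qquad \psi=\varphi'(c)+\kappa.$$
Then $\psi=t_0-t_1+t_2-\cdots$, where $t_i=\varphi'(g^ic)/|(f^i)'(g^ic)|$. We have $g^{2i}c<q<g^{2i+1}c$, the function $\varphi'$ is nonincreasing, and $|f'|>1$ to the right of $q$. Therefore $t_{2i+1}<t_{2i}$, and $\psi>0$.

Finally, define $\alpha=\alpha_k$ by
$$\ln P_n=\kappa\mu/L.$$
Since $\ln P_n=pk\chi(O)+l\chi(q)+O(1)$, the choice of $l$ gives $\alpha_k\to\alpha_1$. Thus $(\alpha_k,r_k)\in\mathcal M$ for large $k$. Up to a bounded error, $\ln P_j$ first decreases along $O$ and then increases along $q$, ending near zero. Consequently,
$$P_j\le C\qquad(0\le j\le n).\tag{5}$$

### *3.2.3 The Return Map*

**Lemma 2.** *In the coordinates $x=X/L^2$, $y=c+Y/L$, the $n$-th iterate of (3) at $(\alpha_k,r_k)$ satisfies*
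$$Y'=\mu-r_1Y^2-SX+o(1),\qquad L\ln(X'/X)=\varphi'(c)Y+\kappa Y'+o(1).\tag{6}$$
*The errors and their first derivatives tend to zero uniformly on bounded sets. Along the way, $x_j=x_0P_j(1+o(1))$.*

*Proof.* Let $(X,Y)$ range over a bounded complex set, and put $E_j=L^2(y_j-c_j)/L_j$. Then $E_1=-rY^2-XH(r,x_0,y_0)$ and
$$E_{j+1}=E_j-\frac{rE_j^2L_j}{L^2f'(c_j)}-\frac{L^2x_jH(r,x_j,y_j)}{L_{j+1}}.$$
By (4) and (5), the $S_j$ are uniformly bounded. Fix a constant $M>1+\sup|rY^2+S_jX|$. Suppose that $|E_i|\le M$ and $|x_i|\le2P_i|x_0|$ up to some time $j<n$. Then (4) and (5) give
$$\sum_{i\le j}|y_i-c_i|=O(1/|L|),\qquad \sum_{i\le j}|x_i|=O(n/L^2)=o(1/|L|).$$
It follows that
$$x_{j+1}=x_0P_{j+1}\bigl(1+O(1/|L|)\bigr),\qquad E_{j+1}=-rY^2-S_{j+1}X+O(1/|L|).$$
This closes the induction for large $k$. By dominated convergence, $S_{n-i}\to S$ for each fixed $i$. The first formula now follows from $Y'=\mu_k+E_n$.

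Expanding $\ln G$ gives
$$L\ln(X'/X)=\kappa\mu+\varphi'(c)Y+\sum_{j=1}^{n-1}\varphi'(c_j)E_j\frac{L_j}{L}+o(1).$$
For fixed $i$ we have $c_{n-i}\to g^ic$ and $L_{n-i}/L=1/(f^i)'(c_{n-i})$. By (4), the sum tends to $-\kappa(r_1Y^2+SX)$, which proves the second formula. Cauchy's estimates give the convergence of the derivatives. ∎

We next observe that
$$r_1\mu\notin(-1/4,\,2).\tag{7}$$
Otherwise, $Y\mapsto\mu-r_1Y^2$ would send a compact interval containing $0$ into its interior. By (6) with $X=0$, all the points $c_{in}$ would stay within $O(1/|L|)$ of $c$, and $c$ could not land on $O$. In particular $\mu\neq0$, and $\mu$, $S$ and $L$ have the same sign.

### *3.2.4 An Attracting Cycle*

In the limit, the fixed point equations of (6) are equivalent to $\psi Y=0$ and $Y=\mu-r_1Y^2-SX$. They have the nondegenerate solution $Y=0$, $X=\mu/S>0$. For large $k$ the return map therefore has a fixed point nearby, with Jacobian matrix
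$$\mathcal J=\begin{pmatrix}1-\dfrac XL\bigl(\kappa S+o(1)\bigr)&\dfrac XL\bigl(\varphi'(c)+o(1)\bigr)\\[2mm]-S+o(1)&o(1)\end{pmatrix}.$$
The eigenvalues tend to $0$ and $1$, so they are real. Moreover,
$$\det(\mathrm{Id}-\mathcal J)=\frac{\mu\psi+o(1)}{L}>0.$$
Hence the eigenvalue near 1 is smaller than 1. We have found an attracting cycle on which $0<x=O(L^{-2})$.

### *3.2.5 A Chaotic Set*

The steering argument in this step is in the spirit of the blenders of [Bonatti & Díaz, 1996].

For small $\varepsilon>0$, (7) provides $X_0>0$ with $r_1(\mu-SX_0)=2-\varepsilon$. Put $\eta=r_1Y$ and $Z=L\ln(X/X_0)-\kappa Y$. By (6), the return map converges in $C^1$, on bounded sets, to
$$\eta'=2-\varepsilon-\eta^2,\qquad Z'=Z+\psi\eta/r_1.\tag{8}$$

First take $\varepsilon=0$, so that the map in $\eta$ is conjugate to the full tent map. Pull back $[-3/2,3/2]$ many times by $\sqrt{2-\eta}$, or the same number of times by $-\sqrt{2-\eta}$. The intervals approach $1$ in the first case and $-2$ in the second. Then apply either of two fixed inverse branches of one iterate, whose images have disjoint closures in $(-1,1)$.

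This gives four intervals in $(-1,1)$, each expanded over $[-3/2,3/2]$ by the same iterate $N$, with slope greater than 2 in absolute value. During these $N$ steps, $Z$ increases on two of the intervals and decreases on the other two. For a sufficiently large $\Lambda$, take any graph $Z=z(\eta)$ over $[-1,1]$ with $|z'|\le\Lambda$. Its part over each of the four intervals has an image containing a graph of the same kind. On a bounded range of $Z$, these properties are $C^1$-open. They hold for the true return map if $\varepsilon$ is small and $k$ is large.

Start from the graph $Z=0$. Use the decreasing pair of intervals when the current graph has a point with $Z>0$, and the increasing pair otherwise. The graphs then remain in a fixed bounded set, and two disjoint choices are available at each stage. We obtain $2^j$ orbits that are uniformly separated within $jNn$ iterations and never leave a fixed compact subset of $\{0<x\le CL^{-2}\}$. Their closure, over all $j$, has entropy at least $(\ln2)/(Nn)$. The construction persists under small changes of the parameters.

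### *3.2.6 End of the Proof of Theorem 4*

Let $\Sigma$ be the closure of $\mathcal M$ in the open rectangle. Let $\mathcal U_j$ be the interior of the set of parameters having, in $\{0<x<1/j\}$, both an attracting cycle and a compact invariant set of positive entropy.

We have shown that every point of $\mathcal M$ is a limit of other points of $\mathcal M$ that lie in $\mathcal U_j$. Thus $\Sigma$ is nonempty, locally compact and without isolated points, and each $\mathcal U_j\cap\Sigma$ is open and dense in it. By Baire's theorem, $\Sigma\cap\bigcap_j\mathcal U_j$ is uncountable. Each of its parameters has attracting cycles arbitrarily close to the axis, and hence infinitely many. ∎

# 4. GLOBAL BEHAVIOUR OF THE BASINS

## 4.1 General Properties of the Orbits

In Sections 4.1 and 4.2 the two rates equal $\lambda\in(7/16,1]$. All decimals denote exact numbers. The first lemma says that a predator outbreak is never followed by a new minimum.

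**Lemma 3.** *Every orbit in $\Omega$ satisfies $x_2\le0.866\lambda$. If $x_2\ge0.67$, then $x_3>x_0$.*

*Proof.* With $x=x_0$ and $s=2y_0-1$,
$$\frac{y_1+x_1/2}{\lambda}=1+\frac x2-\frac54x^2-\Bigl(1-\frac34x\Bigr)s^2+\frac34x(1-x)s.$$
The last two terms add up to at most $(1-x)(3xs/4-s^2)\le9x^2/64$. Maximizing in $x$ gives
$$y_1+x_1/2\le75/71<1.057.\tag{9}$$
Hence $x_2/\lambda\le(4.171-1.5x_1)x_1(1-x_1)$. With $x_1=0.45+e$, the right side equals $0.86526-0.02165e-3.646e^2+1.5e^3$, which is less than $0.866$.

Now let $x_2\ge0.67$ and write $y=y_1$. Then $y\ge0.56$ and $x_0\le\frac43(1-y/\lambda)$. It suffices to prove that $R=x_3/(1-y/\lambda)$ exceeds $4/3$. Keep $(x_1,y_1)$ fixed and increase $\lambda$. The value $x_2$ increases, and
$$\lambda\,\partial_\lambda\ln R=2+\frac{3y_2}{1+3y_2}-\frac{x_2}{1-x_2}-\frac{y}{\lambda-y}<3-2-1=0.$$
We may therefore assume that $\lambda=1$, retaining (9).

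Put $\sigma=(4-3x_1)/(x_1(1-x_1))$, which decreases to its minimum $9$ at $x_1=2/3$. Then $y_2=\sigma x_2\,y(1-y)/(1+3y)$. For any $\beta\ge0$, the function $(1+\beta z)z(1-z)$ decreases on $[2/3,1]$. Since $x_2\le(1+3y)/4$, we get
$$R\ge\frac3{16}\Bigl(1+\frac{3\sigma}4y(1-y)\Bigr)(1+3y).$$
The product of the two brackets is log-concave in $y$, and we need it to exceed $64/9$.

- For $0.56\le y\le0.79$, use $\sigma\ge9$. The product exceeds $7.13$ at both end points.
- For $0.79\le y\le0.82$, (9) gives $x_1\le0.534$, so $\sigma\ge9.6$. The product again exceeds $7.13$ at both end points.

For $y\ge0.82$ we argue directly. By (9), $x_1\le0.474$, so $y_2\ge2.1(1-y)$. Also $x_2(1-x_2)\ge0.116$ and $1\ge5.5(1-y)$. Thus $R\ge0.116\,(5.5+6.3)>4/3$. ∎

**Lemma 4.** *Every orbit in $\Omega$ stays in a compact subset of $\Omega$.*

*Proof.* From $1-y'\ge3x/4$ and $x'\le4x$, we get $1-y\ge3x/16$ after one step. The ratio $\rho=y/x$ satisfies
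$$\rho'\ge\frac{4(1-y)}{1+3y}\,\rho.\tag{10}$$
Hence $\rho'\ge4\rho/3$ if $y\le1/3$, and $\rho'\ge\frac23\cdot\frac3{16}=\frac18$ if $y>1/3$. Eventually, then,
$$x/8\le y\le1-3x/16,\qquad x\le0.866.$$

It remains to exclude $\liminf x_t=0$. In that case there are times $t\to\infty$ at which $x_t$ is smaller than all earlier values, and $x_t\to0$ along them. Since $x'\ge0.134\lambda x$, also $x_{t-j}\to0$ for each fixed $j$.

Let $\lambda=1$. If $y_{t-2}\ge0.1$, then $x_t/x_{t-2}\ge1.3-o(1)$. Otherwise (10) gives $\rho_{t-1}\ge9/26$, so that
$$x_t/x_{t-1}\ge\Bigl(1+\frac{27}{26}x_{t-1}\Bigr)(1-x_{t-1})>1$$
for large $t$. Both cases contradict the choice of $t$.

Let $\lambda<1$. We have $y\le\lambda$, and small values of $y$ grow, because $x\le8y$ and $4\lambda>1$. So $y$ is bounded away from zero. Along a subsequence, the values $y_{t-j}$ converge to a backward orbit of $f$ with infimum $\iota>0$. Concavity gives $\iota\ge\min\{f(\iota),f(\lambda)\}$. Thus $\iota\ge q$ or $\iota\ge4\lambda^2(1-\lambda)$.

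Either bound implies $\lambda(1+3\iota)>1$, the first because $\lambda>7/16$ and the second because $12\lambda^3>1$. Therefore $x_t>x_{t-1}$ for large $t$ in the subsequence, which is again a contradiction. ∎

## 4.2 Extreme Values on a Limit Set

By Lemma 4, the limit set $K$ of an orbit is a compact subset of $\Omega$, and $T(K)=K$. The deviations $u=x-x^*$ and $v=y-y^*$ obey
$$u'=-\Bigl(A+\frac ua\Bigr)u+3\lambda x(1-x)v,\qquad v'=-\Bigl(D+\frac vb\Bigr)v-3\lambda y(1-y)u.\tag{11}$$
Let $u_\pm=\max\{0,\max_K(\pm u)\}$, and define $v_\pm$ in the same way.

**Lemma 5.** *With $A^+=\max\{A,0\}$,*
$$u_+\le\begin{cases}3\lambda a^2v_+,&A\le0,\\ \frac34v_++\min\{Au_-,\ aA^2/4\},&A\ge0,\end{cases}$$
$$u_-\le\max\Bigl\{3\lambda a(a+u_-)v_-,\ \ \tfrac{3\lambda}4v_-+\bigl(A^++\tfrac{u_+}a\bigr)u_+\Bigr\}.$$
*The same holds with $(u_\pm,v_\pm,a,A)$ replaced by $(v_\pm,u_\mp,b,D)$.*

*Proof.* Apply (11) at a preimage in $K$ of an extreme point. The first term of $u'$ equals $(1-x/a)u$.

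Suppose that $u'=u_+$. If $x<a$ and $u\ge0$, which requires $A<0$, the first term is at most $(1-x/a)u_+$. This gives $u_+\le3\lambda a(1-x)v_+\le3\lambda a^2v_+$. If $x>a$ and $u<0$, which requires $A>0$, it is at most $\min\{Au_-,aA^2/4\}$. In the remaining cases it is nonpositive. Note that $a^2\ge1/4$ when $A\le0$.

Suppose that $u'=-u_-$. If $x\le a$, the same reasoning gives $u_-\le3\lambda a(1-x)v_-$, which is the first bound. If $x>a$, the second bound is immediate. ∎

## 4.3 The Regimes and Their Basins

### *4.3.1 Extinction of the Predator:* $\alpha(4-3/r)\le1$

Here the rates may differ. We use a product of powers of the populations, a classical device [Hofbauer *et al.*, 1987].

For $r>1$, let $\delta=3(1-q)/(1+3q)$ and $W=xy^\delta$. The function $(1+3y)(1-y)^\delta$ is maximal at $q$, and $r(1-q)=1$. Hence
$$W'/W\le\alpha(1+3q)(1-x)\le1-x.$$
Either $\sum x_t<\infty$ or $W_t\to0$, and in both cases $x_ty_t\to0$. For $r\le1$ we have $y'\le y(1-y)$, so $y_t\to0$.

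Therefore $x_{t+1}\le x_t(1-x_t)+o(1)$, which forces $x_t\to0$. This completes the proof of Theorem 1 and gives Theorem 2(i).

For $1/4<\lambda\le7/16$, the prey stays in $(0,1/2)$ after one step, and its growth rate tends to $r\in(1,2)$. Comparison with logistic maps of nearby rates, which are increasing on that interval, gives $y_t\to q$. This is Theorem 2(ii).

### *4.3.2 Coexistence at Low Densities:* $7/16<\lambda\le4/5$

Now $A\le0$ and $a,b\ge1/2$. Put $\gamma=3\lambda ab=3/(5+A)<3/4$ and $z=u_-/a$, so that $z\le1+A\le1$. Lemma 5 gives in turn
$$\frac{v_+}b\le\gamma z,\qquad\frac{u_+}a\le\gamma^2z,\qquad\frac{v_-}b\le\max\Bigl\{\frac{\gamma^3z}{1-\gamma^3z},\ \gamma^3z+\gamma^2z^2\Bigr\}=\gamma^2z(\gamma+z).$$
The last equality holds because $\gamma^4+\gamma^3<1$. Both alternatives for $u_-$ then yield
$$z\le\gamma^3(1+z)(\gamma+z)\,z.$$
Since $1+z\le2+A=3(1-\gamma)/\gamma$, the factor multiplying $z$ is at most $3\gamma^2(1-\gamma)\cdot\frac74\le\frac79$. Thus $z=0$, all the extremes vanish, and $K=\{p_4\}$.

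### *4.3.3 Coexistence at High Densities:* $4/5\le\lambda\le1$

In this range, (2) gives $0\le A\le0.606$ and
$$D\le0.152,\quad \tfrac1b\le2.152,\quad x^*<0.617,\quad \tfrac{aA^2}4\le0.036,\quad \tfrac{bD^2}4\le0.003,$$
$$3\lambda a\le1.2,\quad 3\lambda b\le1.4,\quad 3\lambda b^2\le0.65,\quad 3\lambda ax^*\le0.71.$$
Let $m=\min_Kx$. Choose consecutive points $(x_j,y_j)\in K$, $0\le j\le3$, with $x_3=m$. Since $x_0\ge m$, Lemma 3 gives $x_2<0.67$.

**Step 1: $m>0.33$.** On $K$, the growth rate of the prey is at least $s=\lambda(4-2.6\lambda)\ge1.4$. If $\ell=\min_Ky$ and $N$ is any upper bound for $y$ on $K$, then $\ell\ge s\min\{\ell(1-\ell),N(1-N)\}$. Hence
$$\ell\ge\min\{1-1/s,\ 1.4N(1-N)\}.\tag{12}$$
We may take $N=\lambda(1-3m/4)$.

Suppose that $m\le0.33$. Then $x_2\in[m,1-m]$, and $x_3=m$ implies $\lambda(1+3\ell)(1-m)\le1$. We show that both alternatives in (12) contradict this.

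The first gives $\lambda(1+3\ell)\ge4\lambda-3/(4-2.6\lambda)$. This concave function exceeds $1.6$ at $\lambda=4/5$ and at $\lambda=1$, and $1.6\cdot0.67>1$.

For the second, consider $\lambda(1-m)\bigl(1+4.2N(1-N)\bigr)$. It is log-concave in $\lambda$ and in $m$ separately. On the rectangle $[4/5,1]\times[0,0.33]$, it equals 1 at the corner $(1,0)$ and exceeds $1.07$ at the other three corners. It therefore exceeds 1 whenever $m>0$.

Thus $m>0.33$. Taking $N=0.7525$ in (12), and writing $d=u_-$, we obtain
$$d<0.287,\qquad y(1-y)\ge0.186\ \text{ on }K.\tag{13}$$

**Step 2: the other extremes.** Lemma 5 gives
$$v_+\le0.75d+\min\{0.152v_-,\,0.003\},\qquad u_+\le0.75v_++\min\{Ad,\,0.036\}.\tag{14}$$
In particular, $v_+<0.2185$ and $u_+<0.2$. We claim that
$$v_-\le1.21d,\qquad v_+\le0.94d.\tag{15}$$
By (14), the first of these implies the second.

The first alternative for $v_-$ in Lemma 5 gives $v_-\le(0.65+1.4v_-)u_+$, so $v_-\le0.91u_+$. With the linear bounds in (14), this yields $v_-\le1.19d$.

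The second alternative is $v_-\le0.75u_++(0.152+2.152v_+)v_+$.

- If $d\le0.05$, then $v_+\le0.0405$ and $v_-\le0.4545d+0.802v_+$. The linear bound for $v_+$ gives $v_-\le1.21d$.
- If $d\ge0.05$, then $v_-\le0.027+(0.7145+2.152w)w$, where $w=0.75d+0.003$. This is convex in $d$, and it is below $1.21d$ at $d=0.05$ and at $d=0.287$.

This proves (15). In particular, $K=\{p_4\}$ if $d=0$.

**Step 3: $d=0$.** Assume that $d>0$, so that $u_3=-d$. If $u_2\le0$, the proof of Lemma 5 gives
$$d\le\max\{1.2\cdot0.67,\ 0.75\}\,v_-<d.$$
Hence $u_2>0$. Put
$$\tilde A=\frac{x_2}a-1,\qquad B_j=3\lambda x_j(1-x_j),\qquad C_1=3\lambda y_1(1-y_1).$$
From $x^*<x_2<0.67$ and (13),
$$A\le\tilde A\le0.34+0.67A<0.747,\qquad B_1\le0.75,\qquad B_2\le0.71,$$
$$0.37\lambda^2\le B_2C_1\le0.5325.$$
By (11), $d=\tilde Au_2-B_2v_2$ and $u_2\le-Au_1+B_1v_1$. Substituting for $v_2$ gives
$$d\le(B_2C_1-\tilde AA)u_1+(\tilde AB_1+B_2D)v_1+1.53v_1^2.\tag{16}$$
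We claim that this implies
$$0.85d\le(0.745+1.53v_+)v_+.\tag{17}$$

*Case $u_1\ge0$.* Here $v_1>0$, because $u_2>0$. Since $0.5325-\tilde AA>0$, we may insert $u_1\le Ad+0.75v_+$ and $v_1\le v_+$ in (16). The coefficient of $d$ is at most $(0.5325-A^2)A<0.15$. The coefficient of $v_+$ is at most
$$0.75\bigl(0.5325+\tilde A(1-A)\bigr)+0.1775A\le0.6544+0.425A-0.5025A^2<0.745.$$
This gives (17).

*Case $u_1<0$.* We have $\tilde AA-B_2C_1\le0.747A-0.37\lambda^2<0.15$. To check this, use $\lambda\ge0.8$ when $A\le1/2$, and $\lambda>0.96$ when $A\ge1/2$. So the first term of (16) is at most $0.15d$. If $v_1<0$, then $d\le0.15d+1.53(1.21d)^2<0.8d$, which is impossible. If $v_1\ge0$, then (17) follows from $\tilde AB_1+B_2D<0.67$.

Finally, (17) cannot hold. If $v_+\le0.1$, its right side is at most $0.898\cdot0.94d<0.85d$. If $v_+\ge0.1$, then (14) gives $0.75d\ge0.97v_+$. The left side then exceeds $1.09v_+$, while the right side is less than $1.08v_+$.

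Therefore $d=0$ and $K=\{p_4\}$. This completes the proof of Theorem 2. ∎

# 5. CONCLUSIONS

For equal reproduction rates, the single-attractor picture suggested by simulation is now a theorem in the whole range where no orbit can leave the square. The indirect Allee effect has the exact threshold $\lambda_x\bigl(4-3/(4\lambda_y)\bigr)=1$, whatever the dynamics of the prey.

For unequal rates, the number of attractors can be infinite. This happens arbitrarily close to the extinction threshold, and also arbitrarily close to the globally stable map $\lambda_x=\lambda_y=1$. The mechanism uses only the general form (3), so it also operates in Maynard Smith's model.

Some questions remain open. We have not shown that the parameters in Theorem 3 have positive measure, nor that the chaotic set is an attractor. For equal rates $\lambda>1$, where orbits can leave the square, the period three window reported by López-Ruiz and Fournier-Prunaret still rests on numerical evidence.

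# GLOSSARY

ATTRACTING CYCLE: A periodic orbit whose multipliers all have modulus less than one.

CHAOTIC SET: A compact, forward invariant set on which the map has positive topological entropy.

INVASION RATE: The mean logarithmic growth rate of a rare predator along a cycle of the prey.

LIMIT SET: The set of accumulation points of a forward orbit.
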